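\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,latexsym}

\title{A short proof of the crossing lemma for multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that a multigraph with $n$ vertices and $e>4n$ edges is drawn in the
plane so that adjacent edges do not cross, independent edges cross at most
once, and every region bounded by two parallel edges contains a vertex. Pach
and T\'oth showed that such a drawing has at least $ce^3/n^2$ crossings, with
$c>10^{-7}$. Their proof and its later extensions rest on planar separators.
We give a short proof that needs only Euler's formula and random sampling, and
yields $c=10^{-3}$. The idea is to trade a pair of parallel edges enclosing
exactly one sampled vertex for a single edge leading to that vertex.
\end{abstract}

\section{Introduction}

In a {\em drawing} of a multigraph, the vertices are distinct points of the
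plane, and each edge is a simple arc that joins its two endpoints and avoids
all other vertices. A multigraph together with a drawing is a {\em topological
multigraph}. As in~\cite{PT20}, there are no loops, two edges have finitely
many common points, and no three edges share an interior point. Two edges that
touch without crossing can be pulled apart locally, so we assume that every
common interior point of two edges is a crossing. We write $c(G)$ for the
number of crossings of a topological multigraph $G$. The {\em crossing number}
${\rm cr}(G)$ of an abstract graph $G$ is the least number of crossings in a
drawing of $G$.

The basic lower bound on this parameter is due to Ajtai, Chv\'atal, Newborn,
and Szemer\'edi~\cite{ACNS82} and to Leighton~\cite{L83}.

\medskip
\noindent {\bf Crossing Lemma.}
{\em If $G$ is a simple graph with $n$ vertices and $e>4n$ edges, then
$${\rm cr}(G)\ge \frac{1}{64}\frac{e^3}{n^2}.$$}

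Its best known proof, by Chazelle, Sharir, and Welzl (see~\cite{AZ98}), applies
the consequence ${\rm cr}(G)\ge e-3n$ of Euler's formula to a random induced
subgraph.

For multigraphs, Sz\'ekely~\cite{Sz97} obtained a bound that is weaker by a
factor equal to the largest edge multiplicity. Bekos, Kaufmann, and Raftopoulou
conjectured that nothing of this kind is lost for the following drawings, and
Pach and T\'oth~\cite{PT20} confirmed their conjecture.

\medskip
\noindent {\bf Definition.}
A topological multigraph is {\em branching} if

(i) the closed curve formed by any two parallel edges has a vertex on each of
its two sides;

(ii) edges with a common endpoint do not cross;

(iii) edges with no common endpoint cross at most once.

\noindent The {\em branching crossing number} ${\rm cr}_{\rm br}(G)$ of a
multigraph $G$ is the least number of crossings in a branching drawing of $G$,
or $\infty$ if there is no such drawing.
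\medskip

We give a new proof of the theorem of Pach and T\'oth, in which the constant
$10^{-7}$ becomes $10^{-3}$.

\medskip
\noindent {\bf Theorem 1.}
{\em If $G$ is a multigraph with $n$ vertices and $e>4n$ edges, then
$${\rm cr}_{\rm br}(G)\ge \frac{1}{1000}\frac{e^3}{n^2}.$$}

The proof in~\cite{PT20} splits the vertices of high degree, derives a
bisection theorem for branching drawings from a planar separator theorem, and
applies it recursively. The extensions by Kaufmann, Pach, T\'oth, and
Ueckerdt~\cite{KPTU21}, by Fox, Pach, and Suk~\cite{FPS21}, and by Hubard and
Parlier~\cite{HP24} follow the same route. The recent crossing lemma of Suk and
Zhou~\cite{SZ26} for locally sparse multigraphs is also based on separators.
The obstacle to a proof by sampling is that a sample may contain the endpoints
of two parallel edges and miss all vertices between them. T\'oth's
survey~\cite{T25} reports that, despite many attempts, no way of modifying the
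random process to prevent this is known. We allow it to happen, and bound how
often it does.

\medskip
\noindent {\bf Definition.}
Let $G$ be a topological multigraph satisfying (ii). If $u$ and $v$ are joined
by exactly $m\ge 2$ edges, these edges cut the plane into $m$ open regions,
each bounded by two of them. The $m-1$ bounded regions are called {\em lenses}
with {\em endpoints} $u$ and $v$. The number of vertices in a lens $L$ is
denoted by $|L|$; the endpoints are not counted. A lens is {\em empty} if
$|L|=0$.
\medskip

Thus, distinct lenses with the same two endpoints are disjoint, every edge
bounds at most two lenses, and a branching topological multigraph has no empty
lens. If each vertex is sampled independently with probability $p$, then a lens
$L$ keeps its endpoints and becomes empty with probability $p^2(1-p)^{|L|}$.
The heart of our proof is a bound on the sum of these probabilities.

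\medskip
\noindent {\bf Theorem 2.}
{\em Let $G$ be a branching topological multigraph with $n$ vertices, and let
$0<p\le 1/2$. Then, summing over all lenses of $G$, we have
$$\sum_L p^2(1-p)^{|L|}\le 4pn+2p^4c(G).$$}

The other ingredient is the usual linear bound, with a correction for empty
lenses. Its case $z=0$ is essentially Corollary~2.2 of~\cite{PT20}.

\medskip
\noindent {\bf Theorem 3.}
{\em Let $G$ be a topological multigraph satisfying {\rm (ii)}, with $n$
vertices, $e$ edges, and $z$ empty lenses. Then $e\le 3n+c(G)+z$.}
\medskip

Theorem 1 follows by applying Theorem 3 to a random induced subgraph and
bounding the expectation of $z$ by Theorem 2. To prove Theorem 2, we count
lenses that contain one sampled vertex, instead of none. Each of them is
replaced by an edge from one of its endpoints to that vertex. The new edges
form a {\em simple} graph, which becomes planar after deleting an edge for
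certain pairs of lenses with crossing boundaries.

The closest earlier argument is due to Fox, Pach, and Suk~\cite{FPS21}. To
bound the number of edges, they sample vertices and use planarity to count
those lenses of comparable size around a common point that become empty. Pairs
of empty lenses are charged to crossings already in~\cite{PT20}, and counting
regions that contain few sampled points is in the spirit of Clarkson and
Shor~\cite{CS89}. The step that appears to be new is the replacement of lenses
by edges.

\medskip
\noindent {\bf Remarks.}
{\bf 1.} We never use condition (iii), and from (i) we use only that no lens is
empty. Hence the proof also gives the generalization
in~\cite[Theorem 1(i)]{KPTU21}, where independent edges may cross any number of
times, with the same constant $10^{-3}$.

{\bf 2.} The proof is self-contained, apart from standard facts about the
plane: the Jordan curve theorem, Euler's formula, and the planarity of minors
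of planar graphs.

\smallskip
Theorem 3 is proved in Section 2, Theorem 1 in Section 3, and Theorem 2 in
Section 4.

\section{Euler's formula with empty lenses\\
---Proof of Theorem 3}

Deleting an edge does not increase the number of empty lenses: at most two
regions determined by this edge and its parallel edges merge, and their union
is an empty lens only if both of them were. We can remove all crossings by
deleting at most $c(G)$ edges, so it is enough to treat the case $c(G)=0$.

We may also assume that $e\ge 2$ and that $G$ is connected, since components
can be joined by new edges without creating crossings or lenses. Then every
face has at least two sides, and a bounded face with exactly two sides is an
empty lens. If $f$ is the number of faces, it follows that $2e\ge 3f-z-1$.
Substituting $f=e-n+2$ gives $e\le 3n-5+z$. $\Box$

\section{Proof of Theorem 1---using Theorems 2 and 3}

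Fix a branching drawing of $G$; if there is none, there is nothing to prove.
Put $x=e/n$. We have to show that $c(G)\ge nx^3/1000$.

If $4<x\le 20$, then Theorem 3 with $z=0$ gives $c(G)\ge n(x-3)$. This
suffices, because $x-3-x^3/1000$ is concave on $[4,20]$ and positive at both
ends.

If $x>20$, choose each vertex independently with probability $p=10/x<1/2$, and
let $G'$ be the topological multigraph induced by the chosen vertices. In
expectation, $G'$ has $pn$ vertices and $p^2e$ edges. It has $p^4c(G)$
crossings in expectation, since by (ii) two crossing edges have four distinct
endpoints. The lenses of $G'$ are precisely the lenses of $G$ with both
endpoints chosen. Apply Theorem 3 to $G'$, take expectations, and use
Theorem~2:
$$p^2e\;\le\; 3pn+p^4c(G)+\sum_L p^2(1-p)^{|L|}\;\le\; 7pn+3p^4c(G).$$
As $pe=10n$, this says that $c(G)\ge n/p^3=nx^3/1000$. $\Box$

\section{Replacing lenses by edges\\
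---Proof of Theorem 2}

We say that two lenses {\em overlap} if they intersect and neither contains the
other.

\medskip
\noindent {\bf Claim 4.1.}
{\em Overlapping lenses have no common endpoint, and there are at most $2c(G)$
overlapping pairs.}

\smallskip
\noindent {\bf Proof.}
Suppose that $L$ and $M$ overlap. Since they intersect, they share at most one
endpoint, and hence no boundary edge. Two simple closed curves with at most one
common point have disjoint or nested interiors, so the boundaries of $L$ and
$M$ have at least two common points. By (ii), a common endpoint would be their
only common point. Therefore, $L$ and $M$ have no common endpoint, and their
boundaries cross at least twice.

On the other hand, a crossing lies on two edges, each bounding at most two
lenses, so it is counted for at most four pairs. $\Box$

\medskip

For each lens $L$, fix one of its two endpoints, call it the {\em root} of $L$,
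and denote it by $r(L)$.

\medskip
\noindent {\bf Claim 4.2.}
{\em One can choose a vertex $w(L)\in L$ in every lens $L$ so that distinct
lenses with the same root receive distinct vertices.}

\smallskip
\noindent {\bf Proof.}
Fix a vertex $u$, and consider only lenses with root $u$. By Claim 4.1, any two
of them are disjoint or nested. So it is enough to find in each lens $L$ a
vertex that belongs to no lens $M\subset L$ other than $L$.

If $L$ contains no other lens, take any vertex in $L$; there is one by (i).
Otherwise, let $M$ be maximal among the lenses properly contained in $L$, and
let $w$ be the endpoint of $M$ different from $u$. The vertex $w$ lies in the
closure of $L$. It is not an endpoint of $L$, as lenses with the same two
endpoints are disjoint. Hence $w\in L$. Any lens containing $w$ intersects $M$
and is not contained in $M$, so it properly contains $M$. By the maximality of
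$M$, such a lens is not properly contained in $L$. Thus, we can take $w(L)=w$.
$\Box$

\medskip

Now color the vertices independently: each vertex is red with probability $p$,
blue with probability $p$, and uncolored otherwise. Call a lens $L$
{\em selected} if $r(L)$ is red, $w(L)$ is blue, and no other vertex in $L$ is
blue. Two selected lenses are {\em in conflict} if they intersect and contain
different blue vertices. Let $N$ be the number of colored vertices, $S$ the
number of selected lenses, and $X$ the number of pairs in conflict.

\medskip
\noindent {\bf Claim 4.3.}
{\em For every coloring, $S\le 2N+X$.}

\smallskip
\noindent {\bf Proof.}
Discard one lens from each pair in conflict. For each of the at least $S-X$
selected lenses $L$ that remain, join $r(L)$ to $w(L)$ by an edge. By
Claim~4.2, this defines a simple bipartite graph $H$ on the $N$ colored
vertices. A simple bipartite planar graph on $N$ vertices has at most $2N$
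edges, so it remains to check that $H$ is planar.

Draw the edge belonging to $L$ as an arc that runs inside $L$ from $w(L)$ to
$r(L)$ and avoids all other vertices, keeping the arcs in general position.
Arcs with different blue endpoints run in disjoint lenses, so they do not
cross. Place a new vertex at every crossing. In the resulting plane graph, each
blue vertex and the new vertices on its arcs induce a connected subgraph, and
these subgraphs are pairwise disjoint. Contracting each of them to a point, we
see that $H$ is a minor of a planar graph. $\Box$

\medskip

It remains to take expectations. We have ${\mathbb E}[N]=2pn$ and
$${\mathbb E}[S]=\sum_L p^2(1-p)^{|L|-1}\ge \sum_L p^2(1-p)^{|L|}.$$
If $L$ and $M$ are in conflict, then neither contains the other, for otherwise
the larger one would contain two blue vertices. So they overlap, and by
Claim~4.1 their roots are different. A conflict between $L$ and $M$ therefore
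requires that $r(L),r(M)$ are two distinct red vertices and $w(L),w(M)$ are two
distinct blue vertices. For a fixed pair of lenses, this has probability at
most $p^4$. As there are at most $2c(G)$ overlapping pairs, we get
${\mathbb E}[X]\le 2p^4c(G)$. By Claim 4.3,
$$\sum_L p^2(1-p)^{|L|}\le {\mathbb E}[S]\le 2{\mathbb E}[N]+{\mathbb E}[X]
\le 4pn+2p^4c(G),$$
which is Theorem 2. $\Box$

\end{document}
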